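\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}

\title{One Gadget Suffices for General Computation with Rotational Tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avila-Jimenez et al.\ showed that singleton tiles and one domino, sliding under a repeated clockwise cycle of tilts, can simulate a space-bounded Turing machine in $O(1)$ rotations per step. They deduced that occupancy, vacancy, relocation, and reconfiguration are PSPACE-complete in this setting. We give a short, self-contained proof of both theorems. The construction consists of copies of a single $7\times 6$ gadget joined by a single kind of wire. It stores the state of the machine in the position of the domino, so the only other pieces are one singleton per tape cell. A step takes at most seven rotations, and the board size for $s$ states and $n$ cells drops from $O(ns^3)$ to $O(ns^2)$.
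\end{abstract}

\section{Introduction}

In the Full-Tilt model, pieces lie on a grid with fixed obstacles, and a global command makes all of them slide as far as they can in one direction. We consider the case in which the commands are not chosen at all: the board is tilted up, right, down, and left, over and over.

\paragraph{Motivation and Previous Work.}
Becker et al.~\cite{Becker} built dual-rail logic from cyclic tilt sequences, using dominos for fan-out. Balanza-Martinez et al.~\cite{Balanza} proved PSPACE-completeness of reachability problems when the tilts may be chosen freely. Avila-Jimenez et al.~\cite{Avila} then showed that the fixed clockwise cycle and a single domino already suffice to simulate Turing machines efficiently, and hence for PSPACE-completeness. Theirs is the only proof of these results that we know.

That proof represents the state of the machine in unary, by a crowd of singletons that travels with the domino. At every step the crowd is received, measured, redivided into active and inert tiles, and sent on, all in time with the domino. This takes four interacting gadgets in two alternating layouts, and the hardness results need further modifications of them.

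\subsection{Our Focus and Results}

We reprove the simulation theorem and the completeness theorem of \cite{Avila} (Theorems 1 and 2, both there and here). Table~\ref{tab:compare} compares the two constructions.

\paragraph{Turing Machine Simulation.}
We remove the crowd. The difficulty in doing so is that the domino must read a bit without forgetting the state. Our solution is to let the domino first stop the data singleton at a place that depends on the state, and only then be stopped by it. One small gadget does both within a rotation, and the same gadget also writes. No interaction involves more than two pieces.

\paragraph{Complexity: Relocation, Occupancy, Vacancy, Reconfiguration.}
Three of the four problems are hard on the simulation board as it stands. Vacancy needs one more open location and one more singleton.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
 & Avila-Jimenez et al.~\cite{Avila} & This paper\\ \hline\hline
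Gadgets & Tape, State, Send, Receive & one, of size $7\times 6$\\ \hline
Pieces & one domino, $n+2s$ singletons & one domino, $n$ singletons\\ \hline
Board size & $O(ns^3)$ & $O(ns^2)$\\ \hline
Rotations per step & $O(1)$ & at most $7$\\ \hline
\end{tabular}
\caption{Simulating a machine with $s$ states and $n$ tape cells.}
\label{tab:compare}
\end{table}

\subsection{Additional Related Work}

We use no earlier tilt result as a black box, but we do borrow ideas. From \cite{Avila} we keep the domino as the head, a copy of the finite control at every cell, and a singleton on one of two tracks as a bit, which the domino changes by blocking it. Pinning one tile with another for vacancy, and overwriting the tape for reconfiguration, also come from there. Our wires adapt the four-tilt routing that Becker et al.~\cite{Becker} use to permute particles. The view of a single agent running through a network of switches is that of Ani et al.~\cite{Ani}, and our gadget resembles their set switch. A Single-Step hardness proof in a gadget framework is announced, but not given, in \cite{Avila}.

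More recently, Fekete et al.~\cite{Automata} proved NP-hardness of a covering problem for deterministic cycles with singletons only. For freely chosen tilts, PSPACE-completeness is now known even on boards without holes~\cite{Simple}.

\section{Preliminaries}

\textbf{Board and Pieces.}
A \emph{board} is a rectangle of lattice locations, each \emph{open} or \emph{blocked}. Its size is its area. Our \emph{pieces} are singletons and one vertical domino, and they never bond. A \emph{configuration} places the pieces on open locations without overlap. The \emph{position} of the domino is that of its lower tile, and the $y$-axis points up.

\medskip\noindent\textbf{Tilt and Rotation.}
A \emph{step} in a direction $u$, $r$, $d$, or $l$ shifts by one unit the largest set of pieces that can be shifted together without hitting a blocked location or another piece. A \emph{tilt} repeats the step until nothing moves. A \emph{rotation} is the tilt sequence $\langle u,r,d,l\rangle$, and the board is rotated forever.

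\medskip\noindent\textbf{Problems.}
Given an initial configuration, we ask whether, after some tilt, a given location is covered (\emph{occupancy}), a given location is uncovered (\emph{vacancy}), a given piece is at a given position (\emph{relocation}), or the configuration equals a given one (\emph{reconfiguration}).

\medskip\noindent\textbf{Turing Machine.}
A machine has a set $Q$ of $s$ states and binary tape cells $1,\dots,n$. In state $q$, reading $b$ in cell $i$, it follows the transition
\[
\delta(i,q,b)=(p,w,m)\in Q\times\{0,1\}\times\{-1,0,1\}:
\]
it enters state $p$, writes $w$, and moves to cell $i+m\in\{1,\dots,n\}$. Letting $\delta$ depend on $i$ only makes the model more general, and takes care of the ends of the tape. A halting state $q$ idles, that is, $\delta(i,q,b)=(q,b,0)$.

\medskip\noindent\textbf{Simulation.}
As in \cite{Avila}, a simulation must show each tape bit in a fixed region of constant size, and the bits shown must evolve as the tape does. We achieve this with one location per cell. There will be times $0=t_0<t_1<\cdots$ such that, after $t_k$ rotations, the location for cell $i$ is covered exactly when that cell holds $1$ after $k$ steps of the machine. At the same times, the position of the domino gives the state and the head position.

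\section{Space-Bounded Turing Machine Simulation}

This section proves the following theorem and then derives the complexity results from it.

\begin{theorem}\label{thm:sim}
Every Turing machine with $s$ states and $n$ tape cells has a non-bonding rotational Full-Tilt simulation that uses one domino, $n$ singletons, a board of size $O(ns^2)$, and at most seven rotations per step. The board can be constructed in polynomial time.
\end{theorem}

\paragraph{Design.}
Cell $i$ has two horizontal \emph{tracks}, $(i,0)$ and $(i,1)$, and one singleton, which lies on track $(i,b)$ when the cell holds $b$. Along the tracks sit identical \emph{Test gadgets}. Each gadget $g$ has two outgoing wires, leading to gadgets $\yes(g)$ and $\no(g)$. When the domino visits $g$, the following rule is carried out.
\begin{quote}
If the track of $g$ is empty, the domino goes to $\no(g)$.\\
Otherwise the singleton moves to the track of $\no(g)$, and the domino goes to $\yes(g)$.
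\end{quote}
Thus the no wire has two uses: it carries the domino when the test fails and the singleton when the test succeeds.

\subsection{Simulation Construction}\label{sec:construction}

For every cell $i$ and state $q$, we put gadgets $A_{i,q}$ and $B_{i,q}$ on track $(i,0)$, and a gadget $C_{i,q}$ on track $(i,1)$. Writing $\delta(i,q,b)=(p_b,w_b,m_b)$, we connect them as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}\hline
$g$ & $\yes(g)$ & $\no(g)$\\ \hline\hline
$A_{i,q}$ & $A_{i+m_0,\,p_0}$ & $B_{i,q}$ if $w_0=0$,\quad $C_{i,q}$ if $w_0=1$\\ \hline
$B_{i,q}$ & $C_{i,q}$ (never taken) & $C_{i,q}$\\ \hline
$C_{i,q}$ & $A_{i+m_1,\,p_1}$ & $B_{i,q}$ if $w_1=0$,\quad $C_{i,q}$ if $w_1=1$\\ \hline
\end{tabular}
\end{center}
Each cell has $3s$ gadgets. A no wire stays within its cell, and a yes wire leads to the same cell or an adjacent one.

\subsection{Gadgets}

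We now build a board that obeys the rule. Every location not declared open is blocked.

\subsubsection{Test Gadget and Tracks}

Figure~\ref{fig:gadget} defines the Test gadget. Its \emph{entry} is column $0$, its \emph{no exit} is column $2$, and its \emph{yes exit} is column $5$. All gadgets lie in rows $-3,\dots,2$ of the board, which we call the \emph{band}.

\begin{figure}[ht]
\centering
\begin{minipage}{0.85\textwidth}
\small
\begin{verbatim}
 y\x  0 1 2 3 4 5 6
  2   # # . # # . #    # # . # # . #    # # . # # . #    # # . # # . #
  1   # # . . . . #    # # . . . . #    # # . . . . #    # # . . . . #
  0   . . . . . . .    . . o D . . .    . . . . . . .    . . . . . D .
 -1   . . . . # . #    . . . D # . #    . . . D # . #    . . . . # D #
 -2   . # . . # # #    . # . . # # #    . # o D # # #    . # . . # # #
 -3   . # # # # # #    . # # # # # #    . # # # # # #    . # # # # # #
           (a)              (b)              (c)              (d)
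\end{verbatim}
\end{minipage}
\caption{(a) The Test gadget, with \texttt{\#} blocked and dots open. (b) The domino \texttt{D} stops the singleton \texttt{o}. (c) The singleton keeps the domino out of the no exit. (d) One rotation later, the singleton has left and the domino is in the yes exit.}
\label{fig:gadget}
\end{figure}

A track consists of its gadgets placed side by side, with row $0$ extended by two open locations at each end. The leftmost of these locations is the track's \emph{home}. An undisturbed singleton at home \emph{shuttles}: it stays put on $u$, slides to the right end on $r$, stays put on $d$, and returns home on $l$. A singleton that comes up an entry stops in row $0$, under the blocked location $(0,1)$, and so it too is home at the end of that rotation.

\subsubsection{Wires}

Divide the columns of the board into \emph{zones} $1,\dots,n+1$, from left to right. Zone $i$ contains the two tracks of cell $i$ (if $i\le n$), followed by one \emph{return column} $c(g)$ for each gadget $g$ of cell $i-1$ (if $i\ge2$). Each track and each return column has a spacer column on both sides, also belonging to the zone. Number the gadgets of each cell $0,\dots,3s-1$, and give gadget number $j$ of cell $i$ the \emph{height}
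\[
h(g)=3\bigl(3s\,(i\bmod 3)+j\bigr)+5 .
\]

Let $g$ have entry column $e$, return column $c$, and height $h$. The wire to $g$ from an exit in column $a$ is the clockwise spiral of Figure~\ref{fig:wire}. It opens
\begin{itemize}\setlength\itemsep{0em}
\item column $a$, from the top of the band up to row $h$;
\item rows $h-1$ and $h$, from column $a$ right to column $c$;
\item column $c$, from row $h$ down to row $-h$;
\item rows $-h$ and $-h+1$, from column $c$ left to column $e$;
\item column $e$, from row $-h$ up to the bottom of the band.
\end{itemize}
The location $(e,-h)$ is the \emph{foot} of $g$. Wires may cross, and wires to the same gadget merge. No wire opens a location of the band outside the return columns, so the gadgets and tracks are unchanged.

\begin{figure}[ht]
\centering
\begin{minipage}{0.7\textwidth}
\small
\begin{verbatim}
 row  h                  +------->-------+
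                         ^               |
 band       [  g  ]   [source]           v  return column
             ^                           |
 row -h      +-------------<-------------+
         foot of g
\end{verbatim}
\end{minipage}
\caption{A wire to $g$. The source may be on either side of $g$, or may be $g$ itself.}
\label{fig:wire}
\end{figure}

If $g$ is in cell $i$, every wire to $g$ starts in cell $i-1$, $i$, or $i+1$. Hence $c$ is indeed to the right of $a$ and $e$, and the wire lies within zones $i-1,i,i+1$. Distinct gadgets of equal height are at least three cells apart, so the wires to them use disjoint sets of zones.

\begin{lemma}\label{lem:wire}
Let a piece stand inside a gadget, in an exit column whose wire leads to $g$. If it meets no other piece, one rotation takes it along the wire to the foot of $g$.
\end{lemma}

\begin{proof}
The wire is wide enough for either kind of piece, and a sliding piece passes straight through crossings. It remains to see that the four stopping locations
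\[
(a,h+1),\qquad (c+1,h),\qquad (c,-h-1),\qquad (e-1,-h)
\]
are blocked. The first and third are in rows divisible by $3$, which contain no horizontal part of a wire, and they lie beyond the ends of the only vertical parts in columns $a$ and $c$. The second and fourth are in columns that contain no vertical part of a wire. They lie beyond the ends of the horizontal parts leading to $g$, and in zones avoided by the wires to all other gadgets of height $h$.
\end{proof}

\subsection{Execution Walkthrough}

Call a configuration \emph{ready at $g$} if the domino is at the foot of $g$ and the singleton of each cell is at the home of one of that cell's tracks.

\begin{lemma}\label{lem:test}
Start from a configuration that is ready at $g$.
\begin{enumerate}\setlength\itemsep{0em}
\item[(a)] If the track of $g$ is empty, then two rotations later the configuration is ready at $\no(g)$.
\item[(b)] Otherwise, three rotations later it is ready at $\yes(g)$, and the singleton from the track of $g$ is on the track of $\no(g)$.
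\end{enumerate}
Meanwhile, all other singletons shuttle, and no piece enters a track of another cell.
\end{lemma}

\begin{proof}
The table gives the positions after each tilt, in the coordinates of Figure~\ref{fig:gadget}, together with what stops each piece.
\begin{center}
\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|ll|cccc|cccc|}\hline
& & \multicolumn{4}{c|}{First rotation} & \multicolumn{4}{c|}{Second rotation}\\
& & $u$ & $r$ & $d$ & $l$ & $u$ & $r$ & $d$ & $l$\\ \hline\hline
(a) & domino & $(0,-1)$ & $(3,-1)$ & $(3,-2)$ & $(2,-2)$ & \multicolumn{4}{c|}{follows the no wire}\\
& stopped by & $(0,1)$ & $(4,-1)$ & $(3,-3)$ & $(1,-2)$ & & & &\\ \hline\hline
(b) & domino & $(0,-1)$ & $(3,-1)$ & $(3,-2)$ & $(3,-2)$ & $(3,0)$ & $(5,0)$ & $(5,-1)$ & $(5,-1)$\\
& stopped by & $(0,1)$ & $(4,-1)$ & $(3,-3)$ & singleton & $(3,2)$ & $(6,1)$ & $(5,-2)$ & $(4,-1)$\\ \hline
& singleton & home & $(2,0)$ & $(2,-2)$ & $(2,-2)$ & \multicolumn{4}{c|}{follows the no wire}\\
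& stopped by & ceiling & domino & $(2,-3)$ & $(1,-2)$ & & & &\\ \hline
\end{tabular}
\end{center}
In case (a), the first rotation leaves the domino in the no exit, and Lemma~\ref{lem:wire} takes it to the foot of $\no(g)$.

In case (b), the singleton starts the right tilt to the left of the domino, so it comes to rest against the domino's upper tile. The two fall side by side, and the singleton ends the rotation in the no exit. In the second rotation it travels to the foot of $\no(g)$, while the domino stays in columns $3$ to $5$ of $g$ and ends in the yes exit. In the third rotation the domino travels to the foot of $\yes(g)$, while the singleton rises into the track of $\no(g)$ and goes home. They do not meet in this rotation: they rise in different columns, after which the singleton is inside a track and the domino is outside all tracks.

Finally, the pieces above enter only the track of $g$ and, in case (b), the track of $\no(g)$ in the same cell. Neither track holds any other singleton, since a cell has only one. So no other collision occurs.
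\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Encode the machine in state $q$ with its head on cell $i$ by the configuration that is ready at $A_{i,q}$ and has each singleton on the track given by its cell's bit. A cell then holds $1$ exactly when the home of its track $1$ is covered. Start the board in the encoding of the initial configuration, and apply Lemma~\ref{lem:test} repeatedly.

If cell $i$ holds $0$, the test at $A_{i,q}$ succeeds. The singleton goes to the track of $\no(A_{i,q})$, which is $(i,w_0)$, and the domino goes to $A_{i+m_0,p_0}$. This takes three rotations.

If cell $i$ holds $1$, track $(i,0)$ is empty. The domino therefore reaches $C_{i,q}$, directly or through $B_{i,q}$, in two or four rotations. There the test succeeds. In three more rotations the singleton goes to track $(i,w_1)$ and the domino goes to $A_{i+m_1,p_1}$.

In both cases we reach the encoding of the machine's next configuration within seven rotations. There are $n+1$ zones of width $O(s)$, and all heights are $O(s)$, so the board has size $O(ns^2)$. Its description above is explicit and can be written out in polynomial time.
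\end{proof}

\subsection{Complexity Results}

\begin{theorem}\label{thm:pspace}
In the non-bonding Full-Tilt model with the repeated rotation $\langle u,r,d,l\rangle$, occupancy, relocation, reconfiguration, and vacancy are PSPACE-complete, even if one piece is a domino and all others are singletons.
\end{theorem}

\begin{proof}
There are only exponentially many pairs of a configuration and a next tilt direction. Running the system with a counter for that many tilts decides each problem in polynomial space.

For hardness, fix a language $L$ in PSPACE and a binary one-tape machine that decides it in polynomial space. Given an input $x$, choose a polynomially large $n$ such that the computation stays in cells $1,\dots,n-1$, and put $0$ in cell $n$. Change the machine so that, on accepting, it walks left to cell $1$, sweeps right writing $0$ in cells $1,\dots,n-1$, writes $1$ in cell $n$, and idles there in a new state. As $\delta$ may depend on the cell, this takes a constant number of extra states. Build the board of Theorem~\ref{thm:sim}, and let $F$ be the singleton of cell $n$.

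If $x\notin L$, the head never reaches cell $n$. By Lemma~\ref{lem:test}, $F$ shuttles on track $(n,0)$ forever and no piece enters track $(n,1)$. If $x\in L$, the board reaches the encoding $C^*$ of the final configuration, in which $F$ is at the home $z$ of track $(n,1)$. We know $C^*$ in advance, including which singleton is where, because each singleton stays with its cell. So each of the following happens if and only if $x\in L$: the location $z$ is covered, the piece $F$ reaches $z$, and the configuration $C^*$ is reached. This settles occupancy, relocation, and reconfiguration.

For vacancy, open the location $v$ directly above the right end of track $(n,0)$ and put an extra singleton in it. The left, right, and upper neighbors of $v$ are blocked, so this singleton can leave only by falling. While $F$ shuttles, it rests under $v$ during every down tilt and is at home during every up tilt. Hence the extra singleton stays in $v$ and affects nothing. If $x\notin L$, this lasts forever. If $x\in L$, the domino eventually enters track $(n,0)$ and stops $F$ short of the right end, and the next down tilt empties $v$.
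\end{proof}

\subsection{The Single-Step Model}

In the Single-Step model a command performs one step instead of a whole tilt. Our boards work there unchanged.

\begin{corollary}
For some $K=O(s)$ independent of $n$, Theorem~\ref{thm:sim} holds in the Single-Step model with the cycle $\langle u^K,r^K,d^K,l^K\rangle$ in place of a rotation. For some absolute constant $K$, so does Theorem~\ref{thm:pspace}.
\end{corollary}

\begin{proof}
A piece that stops during a tilt stays stopped, and no piece slides farther than the height of the board or the width of three zones. So $K=O(s)$ steps complete every tilt. For hardness, fix a PSPACE-complete language $L$, which makes $s$ constant. When $x\notin L$, track $(n,1)$ stays empty and $v$ stays covered at every step, so inspecting the board between tilts changes no answer. Membership in PSPACE follows as before.
\end{proof}

We do not claim the specific cycle length $280$ stated in \cite{Avila}.

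\section{Conclusion and Future Work}

One gadget, in which a domino and a singleton stop each other in turn, is enough for efficient Turing machine simulation under rotational tilts and for the four PSPACE-completeness results. We have not revisited the tape programming, two-tape machines, systolic arrays, or threshold circuits of \cite{Avila}. Two questions remain.
\begin{itemize}\setlength\itemsep{0em}
\item Our gadget needs a piece that a wall can hold by one tile while its other tile blocks a track. It therefore does not answer the question of \cite{Avila} about singletons alone.
\item The $O(s)$ wires at each cell have their own rows and columns. Can the board size be reduced below $O(ns^2)$ while keeping $O(1)$ rotations per step?
\end{itemize}

\end{document}
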